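# Thresholds for random geometric graphs by folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan recently proved that every monotone property of the random geometric graph on a torus, cube or sphere has a threshold. We give a short, self-contained proof that treats all three families and all dimensions in the same way: fold the space across a random mirror. The proof also gives an explicit inequality. On a torus or cube of any dimension, doubling the radius at least doubles the odds of every monotone property.

## 1. Introduction

Let $d\ge1$, and let $M$ be the flat torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, the Euclidean cube $[0,1]^d$, or the sphere $S^d$ with its geodesic metric. Each carries its uniform probability measure. The random geometric graph $G_M(n,r)$ on $[n]$ is formed by sampling independent uniform points $x_1,\dots,x_n\in M$ and joining $i$ to $j$ when $\operatorname{dist}(x_i,x_j)\le r$.

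A *monotone property* is a family $\mathcal F$ of graphs on $[n]$ closed under adding edges. It need not be invariant under relabelling the vertices. It is *nontrivial* if it contains some graphs but not all. The space $M$ *admits thresholds* if, for every sequence $\mathcal F_n$ of nontrivial monotone properties, there are radii $r_n>0$ such that
$$
\mathbb P\big(G_M(n,s_n)\in\mathcal F_n\big)\to
\begin{cases}0&\text{if } s_n/r_n\to0,\\ 1&\text{if } s_n/r_n\to\infty.\end{cases}
$$

### Previous work

Bollobás and Thomason [1] proved that thresholds always exist in the Erdős–Rényi model. For geometric graphs, McColm [4] treated dimension one, and Goel, Rai and Krishnamachari [3] bounded the additive width of the transition for symmetric properties.

Narayanan [5] proved that all tori, cubes and spheres admit thresholds, and his is the only proof I know of. He shows that it suffices to find bi-Lipschitz measure-preserving bijections of $M$ whose action on $M^n$ has a spectral gap uniform in $n$. For tori, he obtains them from Fourier analysis, a Schottky subgroup of $\mathrm{SL}_2(\mathbb Z)$ and Kesten's theorem. For $S^2$, he uses the pillowcase quotient and Moser's theorem on volume forms. Higher spheres require an induction using Gegenbauer polynomials and Witsenhausen's theorem. Cubes follow by comparison with tori, and dimension one is quoted from [4].

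### Results

Given $n$ and a monotone property $\mathcal F$ on $[n]$, write
$$
p(r)=\mathbb P\big(G_M(n,r)\in\mathcal F\big),\qquad w(r)=\frac{1-p(r)}{p(r)}\in[0,\infty].
$$
Thus $w(r)$ is the odds against $\mathcal F$.

**Theorem 1.** *For all $n,d\ge1$, every monotone property on $[n]$ and every $r>0$,*
$$
w(2r)\le\lambda\,w(r),\qquad\text{where }\lambda=
\begin{cases}1/2&\text{for }\mathbb T^d\text{ and }[0,1]^d,\\ 1-2^{-d}&\text{for }S^d.\end{cases}
$$

**Corollary 2** (Narayanan's theorem). *For every $d\ge1$, the spaces $\mathbb T^d$, $[0,1]^d$ and $S^d$ admit thresholds.*

The new contributions are Theorem 1 and its proof. The proof consists of one second-moment lemma and two explicit maps. It uses none of the results listed above, has no induction on the dimension, and needs no separate argument for $d=1$.

The strategy of combining measure-preserving Lipschitz maps with an $L^2$ estimate comes from [5]. The simplification is to use maps that are *not injective*. Fold $M$ across a mirror and stretch the resulting half over the whole space. This at most doubles distances, and it forgets which side of the mirror each point was on. We may therefore reflect the points one at a time. When the mirror is random, a reflection is nearly as good as resampling the point, so the only mixing estimate we need concerns a single point.

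## 2. Random reflections

Call a set $B\subseteq\Omega^N$ *symmetric under* a map $\sigma:\Omega\to\Omega$ if applying $\sigma$ to any one coordinate of a point of $B$ gives a point of $B$.

**Lemma 3.** *Let $(\Omega,\mu)$ be a probability space and let $0<c\le1$. Let $\sigma$ be a random measure-preserving involution of $\Omega$, with $(\sigma,x)\mapsto\sigma x$ measurable, such that*
$$
\mathbb P(\sigma x\in E)\ge c\,\mu(E)\qquad\text{for all }x\in\Omega\text{ and all measurable }E\subseteq\Omega. \tag{1}
$$
*Let $A\subseteq\Omega^N$ have product measure $p>0$. Suppose that, for every value of $\sigma$, the set $A$ is contained in a set $B_\sigma$ of measure $q$ that is symmetric under $\sigma$. Then*
$$
\frac{1-q}{q}\le\Big(1-\frac c2\Big)\frac{1-p}{p}.
$$

*Proof.* All functions are real and all norms are $L^2$ norms. Let $V_j\subseteq L^2(\Omega^N)$ consist of the functions that depend only on $x_1,\dots,x_j$ and integrate to zero in the variable $x_j$. These spaces are orthogonal to each other and to the constants. The martingale difference
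$$
g_j=\mathbb E[\mathbf 1_A\mid x_1,\dots,x_j]-\mathbb E[\mathbf 1_A\mid x_1,\dots,x_{j-1}]
$$
lies in $V_j$, and
$$
\mathbf 1_A=p+\sum_{j=1}^N g_j,\qquad \sum_{j=1}^N\|g_j\|^2=p(1-p).
$$

First fix $\sigma$. Let $\sigma_j$ apply $\sigma$ to the $j$th coordinate, and put $Q_jf=\frac12(f+f\circ\sigma_j)$. The operators $Q_j$ commute and fix constants. Since $\sigma$ preserves $\mu$, they do not increase norms, and they map each of $V_1,\dots,V_N$ into itself.

The function $h=Q_1\cdots Q_N\mathbf 1_A$ has mean $p$ and vanishes outside $B_\sigma$. Cauchy–Schwarz and orthogonality give
$$
\frac{p^2}{q}\le\|h\|^2=p^2+\sum_j\|Q_1\cdots Q_N\,g_j\|^2\le p^2+\sum_j\|Q_jg_j\|^2. \tag{2}
$$

Now average over $\sigma$. If $g\in L^2(\Omega)$ has mean zero, then (1) gives
$$
\mathbb E_\sigma\|g-g\circ\sigma\|^2\ge c\iint\big(g(x)-g(y)\big)^2\,d\mu(x)\,d\mu(y)=2c\,\|g\|^2.
$$
Apply this to $g_j$ as a function of $x_j$, and integrate over the other variables. By the parallelogram law,
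$$
\mathbb E_\sigma\|Q_jg_j\|^2=\|g_j\|^2-\tfrac14\,\mathbb E_\sigma\|g_j-g_j\circ\sigma_j\|^2\le\Big(1-\frac c2\Big)\|g_j\|^2.
$$
Hence (2) yields $p^2/q\le p^2+(1-c/2)\,p(1-p)$. Divide by $p^2$ and subtract $1$. ∎

The decomposition used here is the one in the standard proof of the Efron–Stein inequality. The underlying principle, that particles updated synchronously have the same spectral gap as a single particle, appears for random walks on graphs and hypergraphs in Quattropani–Sau [6] and Bristiel–Caputo [2].

## 3. Folding: proof of Theorem 1

We may assume $p(r)>0$. Let $A_r\subseteq M^n$ be the set of configurations whose graph at radius $r$ belongs to $\mathcal F$.

Suppose that $\phi:M\to M$ is $2$-Lipschitz and sends a uniform point to a uniform point. Then the set
$$
B=\{(x_1,\dots,x_n):(\phi(x_1),\dots,\phi(x_n))\in A_{2r}\} \tag{3}
$$
has measure $p(2r)$. It contains $A_r$, because $\phi$ turns every edge at radius $r$ into an edge at radius $2r$, and $\mathcal F$ is monotone.

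It therefore suffices to give a random involution $\sigma$ satisfying (1) and, for each value of $\sigma$, such a map $\phi$ for which $B$ is symmetric under $\sigma$. Lemma 3 then gives $w(2r)\le(1-c/2)\,w(r)$.

### Tori and cubes

Take $\Omega=[0,1)$ with Lebesgue measure and $N=nd$. Identify $M^n$ with $\Omega^N$ as a measure space, discarding a null set in the case of the cube. Choose $u\in[0,1)$ uniformly, and put
$$
\sigma t=2u-t \pmod 1,\qquad \tau(t)=2\operatorname{dist}(t-u,\mathbb Z).
$$
The map $\sigma$ is a measure-preserving involution. For each fixed $t$, the point $\sigma t$ is uniform, so (1) holds with $c=1$.

The tent map $\tau$ sends a uniform point to a uniform point of $[0,1]$. (With $u=0$, it is the map used in [5] to compare cubes with tori.) It satisfies
$$
\tau\circ\sigma=\tau,\qquad |\tau(s)-\tau(t)|\le2\operatorname{dist}(s-t,\mathbb Z).
$$
Distance on the circle is at most distance on the interval. So $\tau$ is $2$-Lipschitz both as a map $[0,1]\to[0,1]$ and, modulo $1$, as a map $\mathbb T\to\mathbb T$.

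Let $\phi:M\to M$ apply $\tau$ to each of the $d$ coordinates. Then $\phi$ is $2$-Lipschitz and preserves the uniform measure. Since $\tau\circ\sigma=\tau$, the set (3) is symmetric under $\sigma$. This proves the theorem with $\lambda=1/2$.

### Spheres

Take $\Omega=S^d$ with its uniform measure $\mu$, and $N=n$. Choose $u\in S^d$ uniformly, and let
$$
\sigma x=x-2\langle x,u\rangle u
$$
be the reflection in the hyperplane $u^\perp$.

*Condition (1).* The angle between a fixed point and a uniform point of $S^d$ has density $a\sin^{d-1}\theta$ on $[0,\pi]$, where $a$ is a normalising constant. Fix $x$. The angle $\beta\in[0,\pi/2]$ between $x$ and the line $\mathbb Ru$ then has density $2a\sin^{d-1}\beta$.

Since $\langle\sigma x,-x\rangle=2\cos^2\beta-1=\cos2\beta$, the angle between $\sigma x$ and $-x$ is $\theta=2\beta$. Its density is
$$
a\sin^{d-1}(\theta/2)\ \ge\ 2^{1-d}\,a\sin^{d-1}\theta,
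$$
because $\sin\theta\le2\sin(\theta/2)$. Both $\mu$ and the law of $\sigma x$ are invariant under the orthogonal maps fixing $x$, so they have the same conditional law given the angle to $-x$. Thus (1) holds with $c=2^{1-d}$.

*The fold.* Given $\sigma$, choose orthonormal coordinates $\mathbb R^{d+1}=\mathbb C\times\mathbb R^{d-1}$ in which $\sigma(z,y)=(\bar z,y)$. Define
$$
\phi(\rho e^{i\alpha},y)=(\rho e^{2i|\alpha|},y)\qquad(\rho\ge0,\ -\pi\le\alpha\le\pi).
$$
Then $\phi\circ\sigma=\phi$, so the set (3) is symmetric under $\sigma$. For a uniform point of $S^d$, the angle $\alpha$ is uniform and independent of $(\rho,y)$. Hence $2|\alpha|$ is uniform on $[0,2\pi]$ and independent of $(\rho,y)$, so $\phi$ preserves $\mu$.

On the unit circle, the map $e^{i\alpha}\mapsto e^{2i|\alpha|}$ is $s+it\mapsto s+i|t|$ followed by squaring, so it at most doubles Euclidean distances. The same is then true of $\phi$, by the identity
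$$
\big|(\rho e^{i\alpha},y)-(\rho'e^{i\alpha'},y')\big|^2=(\rho-\rho')^2+|y-y'|^2+\rho\rho'\,\big|e^{i\alpha}-e^{i\alpha'}\big|^2.
$$
So $\phi$ at most doubles the length of every curve, and is $2$-Lipschitz in the geodesic metric. This proves the theorem with $\lambda=1-2^{-d}$. ∎

## 4. Proof of Corollary 2

Let $\mathcal F$ be nontrivial and monotone. It contains the complete graph, so $p(r)=1$ for $r\ge\operatorname{diam}M$. It does not contain the empty graph, so
$$
p(r)\le\binom n2\,\mathbb P\big(\operatorname{dist}(x_1,x_2)\le r\big)\to0\qquad\text{as }r\to0.
$$
Hence $r_*=\inf\{r:p(r)\ge1/2\}$ is positive and finite. As $p$ is nondecreasing, we have $w(2r_*)\le1\le w(r_*/2)$.

Applying Theorem 1 $k$ times gives $w(2^{k+1}r_*)\le\lambda^k$ and $w(2^{-k-1}r_*)\ge\lambda^{-k}$. Since $1-p\le w\le1/p$, it follows that
$$
p(2^{-k-1}r_*)\le\lambda^k\quad\text{and}\quad p(2^{k+1}r_*)\ge1-\lambda^k\qquad(k=0,1,2,\dots). \tag{4}
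$$
The constant $\lambda<1$ depends on neither $n$ nor $\mathcal F$. So $r_n=r_*(\mathcal F_n)$ is a threshold for any sequence $\mathcal F_n$ of nontrivial monotone properties. ∎

## 5. Remarks

**Uniformity and sharpness.** On tori and cubes, (4) gives
$$
p(r_*/L)\le 4/L\quad\text{and}\quad p(Lr_*)\ge1-4/L\qquad(L\ge1)
$$
in every dimension. In particular, thresholds exist on these spaces even when $d$ varies arbitrarily with $n$. The spectral gap obtained in [5] for $\mathbb T^d$ is of order $1/d$.

The constant $1/2$ in Theorem 1 cannot be improved on the circle. For the property that vertices $1$ and $2$ are adjacent, $p(r)=2r$ when $r\le1/2$, so $w(2r)/w(r)\to1/2$ as $r\to0$.

**The abstract criterion of [5].** Our proof neither uses nor establishes uniform expansion by bijections. For completeness, we note that Narayanan's general criterion [5, Theorem 1.1] follows from the same Cauchy–Schwarz step. This is a shortened form of his own argument.

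The criterion says that a metric probability space $M$ admits thresholds under two hypotheses.

* *Regularity.* For every nontrivial monotone property, $p$ is continuous, $p(0)=0$, and $p(r)=1$ for large $r$.
* *Uniform expansion.* There are $K>1$, $0<\eta<1$ and a finitely supported random measure-preserving bijection $\phi$ of $M$, with $\phi$ and $\phi^{-1}$ both $K$-Lipschitz, such that for every $n$ the operator $Tf(x)=\mathbb E_\phi f(\phi(x_1),\dots,\phi(x_n))$ has norm at most $\eta$ on the mean-zero functions in $L^2(M^n)$.

To prove it, suppose $p=p(r)>0$. The function $T\mathbf 1_{A_r}$ has mean $p$, and it vanishes outside $A_{Kr}$ because $\phi^{-1}$ is $K$-Lipschitz. Therefore
$$
\frac{p^2}{p(Kr)}\le\|T\mathbf 1_{A_r}\|^2\le p^2+\eta^2p(1-p),
$$
that is, $w(Kr)\le\eta^2w(r)$. Regularity gives $0<r_*<\infty$, and the iteration in Section 4 applies with $K$ and $\eta^2$ in place of $2$ and $\lambda$.
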